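\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\MH}{\mathrm{M}_H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Conv}{Conv}

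\begin{document}

\title{Hutchinson invariant sets and their fractal boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexandersson, Hemmingsson, Novikov, Shapiro and Tahar observed numerically that Hutchinson invariant sets of linear differential operators typically have fractal boundaries. An obstacle to a proof is that the pieces of such a set overlap and hide one another. We give a criterion, allowing arbitrary overlaps, for a connected attractor of a conformal iterated function system in the plane to have a boundary of Hausdorff dimension greater than $1$ near each of its points. We verify it for an open set of full measure of holomorphic systems with contraction ratios below $1/2$, and for every system of similarities outside one explicit exceptional class. As an application, we find an open set of differential operators of order $2$ whose minimal Hutchinson invariant sets are continua with interior points and everywhere fractal boundaries.
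\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivating notions from complex dynamics}
A curve produced by a conformal dynamical system is, as a rule, either very simple or fractal. Bowen \cite{Bo} showed that the limit set of a cocompact quasi-Fuchsian group is a round circle or has Hausdorff dimension greater than $1$. By Zdunik \cite{Zd}, a connected polynomial Julia set is a circle, a segment, or has dimension greater than $1$. In both cases the dynamics magnifies a small part of the set onto a large part of the same set.

We study the corresponding question for the boundaries of attractors of Hutchinson operators.

\begin{definition}
A \emph{conformal system} on an open disk $D$ is a finite family $S_1,\dots,S_N$ of injective holomorphic or antiholomorphic maps, defined near $\overline D$, with $S_i(\overline D)\subset D$ and $\|S_i'\|:=\max_{\overline D}|S_i'|<1$. Its \emph{attractor} is the unique non-empty compact set $K\subset D$ with $K=\bigcup_iS_i(K)$, see \cite{Hu}.
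\end{definition}

The dimension of $K$ itself is by now well understood under weak separation assumptions, through the work of Hochman \cite{Ho} on similarities and of Feng and Rapaport \cite{FR} on holomorphic maps. These results say nothing about $\partial K$ when $K$ has interior points. The dimension of $\partial K$ has been computed for classes of self-similar tiles \cite{DKV,SW}, whose pieces do not overlap. Once they do overlap, a small part of $\partial K$ is assembled from the visible fragments of an unbounded number of copies of $K$. It need not resemble any of them, and an envelope of many rough curves may well be smooth. We know of no earlier general result which rules this out.

\begin{definition}
A continuum $K\subset\bC$ has a \emph{uniformly fractal boundary} if there is $\gamma>0$ such that
\[
\dim_H(\partial U\cap V)\ge 1+\gamma
\]
for every component $U$ of $\bC\setminus K$ and every open set $V$ meeting $\partial U$.
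\end{definition}

In particular, the outer boundary of such a set has dimension greater than $1$ near each of its points, and so does $\partial K$. Throughout, attractors consisting of a single point are excluded.

\subsection{Invariant sets for linear differential operators}
Let $T=\sum_jQ_j(z)\frac{d^j}{dz^j}$ have polynomial coefficients. Following \cite{AHNST,He}, call a non-empty closed set $S\subset\bC$ \emph{Hutchinson invariant in degree $n$} if, for all $u\in S$, the polynomial $T[(z-u)^n]$ is zero or has all its roots in $S$. Call $S$ \emph{Hutchinson invariant} if this holds for all $n\ge0$. The smallest Hutchinson invariant set, when there is one, is denoted by $\MH^T$.

\begin{remark}
Every conformal system of polynomials arises in this way, compare \cite{AHS}. Indeed, put $n=\sum_i\deg S_i$ and expand $\prod_i(z-S_i(u))$ in powers of $z-u$. This exhibits the product as $T[(z-u)^n]$ for a unique $T$ of order at most $n$, and $K$ is a minimal Hutchinson invariant set of $T$ in degree $n$.
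\end{remark}

The papers \cite{AHNST,AHNST2} study operators of order $1$ and replace $n$ by a continuous parameter. Their authors explain that the discrete sets were their original interest. They report that in experiments these sets typically have fractal boundaries, but that no conclusive result is known \cite[\S 10, item VI]{AHNST}. This leads to the following question.

\begin{problem}
Does a typical Hutchinson invariant set have a fractal boundary? What are the exceptions?
\end{problem}

\subsection{Main results}
Our first theorem confirms the expected behaviour for typical non-linear systems. Fix injective holomorphic maps $g_1,\dots,g_N$, $N\ge3$, defined near the closed unit disk, with $g_i(0)=0$. Let $\mathcal P$ be the open set of those $(\zeta,b)\in\bC^*\times\bC^N$ for which
\begin{equation}\label{eq:family}
S_i=\zeta g_i+b_i,\qquad i=1,\dots,N,
\end{equation}
is a conformal system on the unit disk with $\|S_i'\|<1/2$ for all $i$.

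\begin{theorem}\label{th:typical}
There is an open subset of $\mathcal P$ of full Lebesgue measure in which every connected attractor has a uniformly fractal boundary.
\end{theorem}

Every system of at least three holomorphic maps with $\|S_i'\|<1/2$ lies in such a family, after an affine change of variable. The overlaps can be as heavy as one likes.

For similarities we need neither genericity nor a bound on the ratios. Write $r_S$ for the ratio of a similarity $S$.

\begin{theorem}\label{th:similar}
Let $K$ be the attractor of finitely many contracting similarities of the plane, and let $\cS$ be the semigroup of maps which they generate. If $K$ is connected, then at least one of the following statements holds:
\begin{itemize}
\item[\rm(i)] $K$ has a uniformly fractal boundary;
\item[\rm(ii)] some supporting line $L$ of $K$ satisfies $\sum_{S\in\cS,\;S(L)=L}r_S=\infty$.
\end{itemize}
In particular, {\rm(i)} holds whenever $\cS$ contains no map $z\mapsto rz+b$ with $r>0$.
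\end{theorem}

Case (ii) says that a subsystem of similarity dimension at least $1$ acts on a supporting line, as it does for the Sierpinski triangle. In two classical situations it takes a purely geometric form.

\begin{corollary}\label{cor:classical}
{\rm(a)} If a connected self-similar set in the plane satisfies the open set condition, then it has a uniformly fractal boundary or shares a segment with the boundary of its convex hull.

{\rm(b)} Let $K$ be the attractor of the maps $\lambda z+b$, where $b$ runs over a real arithmetic progression with $N\ge2$ terms. If $\arg\lambda=\pi p/q$ in lowest terms and $N|\lambda|^q\ge1$, then $K$ is a convex polygon or a segment. For all other $\lambda$, the set $K$ is disconnected or has a uniformly fractal boundary.
\end{corollary}

For $N=2$, item (b) covers every parameter in the Mandelbrot set for pairs of linear maps of Barnsley and Harrington \cite{BH}. The polygons are elementary and well known; the point is that nothing else escapes.

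We now return to $\MH^T$, for which all degrees act at once. Consider the six-dimensional space of \emph{exactly solvable} operators of order at most $2$, that is, those with $\deg Q_j\le j$. It contains the operators
\[
T_\lambda=\frac{(1-\lambda)^2z^2-1}{2}\,\frac{d^2}{dz^2}+\lambda(1-\lambda)z\,\frac{d}{dz}+\lambda^2 .
\]

\begin{theorem}\label{th:operators}
Let $r<1$ be sufficiently close to $1$, and let $\lambda$ be sufficiently close to $ir$.
\begin{itemize}
\item[\rm(i)] If $\arg\lambda=\pi p/q$ in lowest terms and $3|\lambda|^q\ge1$, then $\MH^{T_\lambda}$ is a convex polygon.
\item[\rm(ii)] Otherwise, for every exactly solvable operator $T$ of order $2$ sufficiently close to $T_\lambda$, the set $\MH^T$ is a continuum with non-empty interior and a uniformly fractal boundary.
\end{itemize}
\end{theorem}

We do not settle the question of \cite{AHNST} for operators of order $1$; see \S\ref{sec:outlook}.

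\medskip
All these results come from one criterion, proved in \S\ref{sec:criterion}. If the boundary is nearly flat at some place, then the small copies of $K$ which form it can only show their extreme points. If few copies are able to do so, then the points at which the boundary is flat at most scales form a set of dimension less than $1$, too small to fill a continuum. To pass from non-flatness to dimension we use the travelling salesman theorem, in the manner of Bishop and Jones \cite{BJ} and of its averaged version by Graczyk, Jones and Mihalache \cite{GJM}.

In \S\ref{sec:similar} we verify the criterion for similarities, and in \S\ref{sec:typical} for typical holomorphic systems. Section~\ref{sec:operators} treats differential operators, and \S\ref{sec:outlook} lists open questions. The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Exposed words and a criterion for fractality}\label{sec:criterion}

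\subsection{Exposed words}
For a word $u=i_1\dots i_n$ put $|u|=n$, $S_u=S_{i_1}\circ\dots\circ S_{i_n}$ and $K_u=S_u(K)$. The empty word gives the identity. By Koebe's distortion theorem,
\begin{equation}\label{eq:bd}
c\,\|S_u'\|\,|x-y|\le|S_u(x)-S_u(y)|\le\|S_u'\|\,|x-y|,\qquad x,y\in\overline D,
\end{equation}
with $c$ independent of $u$.

\begin{definition}
A word $u$, and also the map $S_u$, is \emph{$\eps$-exposed} if there is a word $w$, possibly empty, such that
\[
\dist\bigl(K_{wu},\,\partial\Conv K_w\bigr)\le\eps\diam K_w .
\]
It is \emph{exposed} if it is $\eps$-exposed for all $\eps>0$.
\end{definition}

Let $\cS_n$ be the set of distinct maps $S_u$ with $|u|=n$, and let $\cE_n\subset\cS_n$ consist of the exposed ones. We use the two conditions
\begin{align}
&\sum_{S\in\cE_n}\|S'\|<1\quad\text{for some }n\ge1,\tag{E}\label{E}\\
&\sum_{|u|=n,\ u\text{ exposed}}\|S_u'\|<1\quad\text{for some }n\ge1.\tag{E$'$}\label{E'}
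\end{align}
Clearly \eqref{E'} implies \eqref{E}.

\begin{theorem}\label{th:criterion}
If a conformal system satisfies \eqref{E} and its attractor $K$ is connected, then $K$ has a uniformly fractal boundary.
\end{theorem}

\subsection{Points at which the attractor is one-sided}
We say that $K$ is \emph{$\delta$-one-sided at $(x,s)$} if there is a line through $x$ with the following property: no connected subset of $K\cap B(x,s)$ has points at distance more than $\delta s$ from the line on both of its sides.

\begin{lemma}\label{lem:count}
Under the assumptions of Theorem~\ref{th:criterion}, there are $t<1$ and $\delta_0,\eta>0$ such that the set $Y$ of all $y\in K$ with
\[
\liminf_{m\to\infty}\frac1m\,\#\{1\le i\le m:\ K\text{ is not $\delta_0$-one-sided at }(y,2^{-i})\}<\eta
\]
has Hausdorff dimension at most $t$.
\end{lemma}

\begin{proof}
Take $n$ as in \eqref{E}. Choose $t<1$, $q<1$ and $M>1$ with
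\[
\sum_{S\in\cE_n}\|S'\|^t+\frac1M\sum_{S\in\cS_n}\|S'\|^t\le q,
\]
and then $\eta_0>0$ with $qM^{\eta_0}<1$. Call a sequence $(R_1,\dots,R_k)\in\cS_n^k$ \emph{mostly exposed} if at most $\eta_0k$ of its terms are not exposed. The sum of $\prod_j\|R_j'\|^t$ over such sequences is at most $(qM^{\eta_0})^k$. Hence the points which lie in $R_1\cdots R_k(K)$, for a mostly exposed sequence, for infinitely many $k$ form a set $Y_0$ of zero $t$-dimensional measure. We show that $Y\subset Y_0$ for suitable $\delta_0$ and $\eta$.

Since $\cS_n$ is finite, we can choose $\delta_0$ so that all its $2\delta_0$-exposed elements are exposed. Given $y\in K$, choose $R_1,R_2,\ldots\in\cS_n$ such that $y$ lies in all the sets $K_j=R_1\cdots R_{j-1}(K)$. Define $i_j$ by $2^{-i_j-1}\le\diam K_j<2^{-i_j}$.

The set $K_j$ is connected and lies in $B(y,2^{-i_j})$. If $K$ is $\delta_0$-one-sided at $(y,2^{-i_j})$, then $K_j$ lies in a half-plane whose edge passes within $2\delta_0\diam K_j$ of $y$. As $y\in K_{j+1}$, the map $R_j$ is then exposed.

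By \eqref{eq:bd} there is $C_1$ such that $i_j\le C_1j$ and the sequence $(i_j)$ takes each value at most $C_1$ times. Put $\eta=\eta_0/(2C_1^2)$. If $m$ is large and fewer than $\eta m$ of the first $m$ scales fail to be one-sided, then $(R_1,\dots,R_k)$ is mostly exposed for $k=\lfloor m/C_1\rfloor$.
\end{proof}

\subsection{A dichotomy for plane continua}
In this subsection $K$ is any non-degenerate plane continuum, $U$ is a component of $\bC\setminus K$, and $E=\partial U$. Recall that $E$ is again a non-degenerate continuum.

Flatness of $E$ does not force one side of $E$ to lie in $U$, since $U$ may be a narrow channel. However, connected parts of $K$ cannot cross a channel, except near its ends.

\begin{lemma}\label{lem:channel}
Let $B$ be an open disk of radius $s$ which does not contain $U$, and let $0<\delta<1/100$. Suppose that $E\cap B$ lies in the closed $\delta^2s$-neighbourhood $\Sigma$ of a line. Then there are two disks of radius $2\delta s$ such that, for every $x\in E\cap\frac34B$ outside them, no connected subset of $K\cap B(x,\delta s)$ meets both components of $\bC\setminus\Sigma$.
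\end{lemma}

\begin{proof}
We may assume that the line is the real axis and that $E$ meets $\frac34B$. Each of the two components of $B\setminus\Sigma$ either lies in $U$ or misses $U$. If one of them lies in $U$, we are done.

Otherwise $U\cap B\subset\Sigma$. Every point of $U\cap B$ is then joined by a path in $U\cap\overline B\cap\Sigma$ to the left or to the right arc of $\partial B\cap\Sigma$. Let $a$ be the supremum of the real parts of the points joined to the left arc, and $b$ the infimum for the right arc. Each $x\in E\cap\frac34B$ satisfies $\Re x\le a$ or $\Re x\ge b$.

If $\Re x<a-\delta s$ or $\Re x>b+\delta s$, then a path in $U\cap\Sigma$ crosses the vertical band $|\Re(z-x)|\le\delta s$. Within this band it separates the points above $\Sigma$ from those below, and the claim holds at $x$. The remaining points lie in the disks of radius $2\delta s$ about $a$ and $b$.
\end{proof}

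We use one half of the travelling salesman theorem of Jones \cite{Jo}. Let $\Gamma\subset\bC$ be compact and connected. For a dyadic square $Q$ of side $s(Q)$, let $\beta(Q)s(Q)$ be the width of the narrowest strip containing $\Gamma\cap3Q$. Then
\begin{equation}\label{eq:jones}
\sum_Q\beta(Q)^2s(Q)\le C\operatorname{length}(\Gamma)
\end{equation}
with an absolute constant $C$.

\begin{lemma}\label{lem:dichotomy}
Given $A\ge1$ and $\delta_0,\kappa>0$, the following holds for all large integers $\ell$, independently of $K$ and $U$. Put $\rho=2^{-\ell}$. Let $y\in E$, and let $r<\frac14\diam E$ be a power of $2$. Then $E\cap B(y,r/2)$ contains a $4\rho r$-separated set of one of the following two types:
\begin{itemize}
\item[\rm(i)] it has at least $A/\rho$ points;
\item[\rm(ii)] it has at least $1/(32\rho)$ points, and for each of its points $x$, all but at most $\kappa\ell$ of the radii $s=r/2,r/4,\dots,\rho r$ are such that $K$ is $\delta_0$-one-sided at $(x',s)$ for all $x'\in\overline B(x,\rho r)$.
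\end{itemize}
\end{lemma}

\begin{proof}
Rescale so that $r=1$, and suppose that there is no set of type (i). Then $E\cap B(y,1/2)$ is covered by fewer than $A/\rho$ disks of radius $4\rho$ centred on it. Let $\Gamma$ be the union of their boundary circles and of $\partial B(y,1/2)$. Since $E$ is connected and leaves $B(y,1/2)$, the set $\Gamma$ is connected. Its length is at most $30A$, and every point of $E\cap B(y,1/2)$ is within $4\rho$ of it.

Choose a point of $E$ on each circle $|z-y|=4j\rho$, $1\le j\le1/(16\rho)$, and call these points \emph{candidates}. They are $4\rho$-separated. A set of diameter $d\ge\rho$ contains at most $2d/\rho$ of them.

Let $\delta<1/100$ be a power of $2$. Consider a dyadic $s$ with $8\rho/\delta^2\le s\le1/8$, a candidate $x$, and the dyadic square $Q\ni x$ of side $s$. Let $B_Q$ be the concentric disk of radius $s$, so that $x\in\frac34B_Q$ and $B_Q\subset B(y,1/2)$. If $\beta(Q)\le\delta^2$, then $E\cap B_Q$ lies within $\delta^2s$ of a line, and Lemma~\ref{lem:channel} applies to $B_Q$.

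Call the pair $(x,s)$ \emph{bad} if $\beta(Q)>\delta^2$, or if $x$ lies in one of the two disks which that lemma assigns to $B_Q$. If $(x,s)$ is not bad, then $K$ is $6\delta$-one-sided at $(x',\delta s/2)$ for all $x'\in\overline B(x,\rho)$.

By \eqref{eq:jones}, there are at most $CA\delta^{-4}/\rho$ bad pairs of the first kind. For each $s$, at most $CA/s$ squares contain a candidate, because $\Gamma$ has length at least $s$ in $5Q$ for each of them. Each square contributes at most $C\delta s/\rho$ bad pairs of the second kind. Finally, the radii $\delta s/2$ account for all but $C\log(1/\delta)$ of the $\ell$ radii in (ii). So the average number of radii at which a candidate fails the test in (ii), with $6\delta$ in place of $\delta_0$, is at most
\[
C\bigl(A\delta^{-4}+A\delta\ell+\log(1/\delta)\bigr).
\]
Choose $\delta$ with $6\delta\le\delta_0$ and $CA\delta\le\kappa/4$. For large $\ell$ the average is at most $\kappa\ell/2$. Hence at least half of the candidates form a set of type (ii).
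\end{proof}

\subsection{Proof of Theorem~\ref{th:criterion}}
Take $t,\delta_0,\eta$ and $Y$ from Lemma~\ref{lem:count}. Put $\kappa=\eta/2$ and $A=2^{18/\eta}$. Let $\ell$ be so large that Lemma~\ref{lem:dichotomy} applies and $1-5/\ell>t$. We prove the theorem with $\gamma=1/\ell$.

Given $U$ and $V$, start from a disk $\overline B(y_0,r_0)\subset V$, where $y_0\in E=\partial U$ and $r_0<\frac14\diam E$ is a power of $2$. Build a tree of disks as follows. The children of $\overline B(y,r)$ are the disks $\overline B(x,\rho r)$, where $x$ runs over the set given by Lemma~\ref{lem:dichotomy}. They lie inside their parent and are at distance at least $2\rho r$ from one another. Divide the mass of every disk equally among its children. This gives a probability measure $\mu$ on $E\cap V$.

For $y$ in the support of $\mu$, let $\nu_k(y)$ be the number of steps of type (i) among the first $k$ steps of the branch leading to $y$. Then
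\begin{equation}\label{eq:mass}
\mu\bigl(B(y,r_0\rho^k)\bigr)\le(32\rho)^kA^{-\nu_k(y)} .
\end{equation}
In particular, all lower local dimensions of $\mu$ are at least $1-5/\ell>t$. Therefore $\mu(Y)=0$.

Let $y\notin Y$. The first $k$ steps span $k\ell$ dyadic radii $s$. For at least $(\eta-o(1))k\ell$ of them, $K$ is not $\delta_0$-one-sided at $(y,s)$. A step of type (ii) accounts for at most $\kappa\ell$ such radii, and a step of type (i) for at most $\ell$. So $\nu_k(y)\ge\eta k/3$ for large $k$, and the right-hand side of \eqref{eq:mass} is at most $(\rho/2)^k$. Thus $\mu$ has lower local dimension at least $1+1/\ell$ almost everywhere, which gives $\dim_H(E\cap V)\ge1+1/\ell$. \qed

\subsection{Stability}

\begin{lemma}\label{lem:open}
Condition \eqref{E'} persists under perturbations of a conformal system which are uniformly small on a neighbourhood of $\overline D$.
\end{lemma}

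\begin{proof}
It suffices to show that a word $u$ which is not $\eps$-exposed, $\eps<1$, is not $\eps/2$-exposed for nearby systems. For a compact set $X$, the distance from $x\in X$ to $\partial\Conv X$ equals $\min_{|\theta|=1}\max_{z\in X}\langle z-x,\theta\rangle$. It therefore changes by at most $2\tau$ when all points move by at most $\tau$.

By Koebe's theorem there is $k$ with the following property, valid for all nearby systems. If $w=w'w''$ and $|w''|=k$, then on $K_{w''}$ the map $S_{w'}$ differs from a similarity by at most $\frac\eps{10}\diam K_w$. The finitely many strict inequalities
\[
\dist(K_{wu},\partial\Conv K_w)>\eps\diam K_w,\qquad|w|\le k,
\]
survive a small perturbation. By the choice of $k$, they imply the same inequalities with $\eps/2$ for all $w$.
\end{proof}

\section{Systems of similarities}\label{sec:similar}

For similarities, $S$ is exposed if and only if $S(K)$ meets $\partial\Conv K$. Let $L_\theta$ be the supporting line of $K$ with outer unit normal $\theta$. We say that $S$ \emph{touches at $\theta$} if $S(K)$ meets $L_\theta$. Let $O_S$ be the orthogonal part of $S$. If $SS'$ touches at $\theta$, then $S$ touches at $\theta$ and $S'$ touches at $O_S^{-1}\theta$.

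\begin{proof}[Proof of Theorem~\ref{th:similar}]
Suppose that (ii) fails. We verify \eqref{E}.

As in \cite{Ho}, the elements of $\cS_n$ have only polynomially many linear parts. Indeed, the ratio and the orientation depend only on how often each letter occurs. The angle is a combination of the angles of the generators with integer coefficients in $[-n,n]$. So there are at most $(2n+1)^{2N}$ linear parts. Fix $n$ such that
\[
q:=(2n+1)^{2N}\bigl(\max_ir_{S_i}\bigr)^n<1 .
\]

Two distinct elements of $\cS_n$ with the same linear part differ by a non-zero translation. Let $\Theta$ be the finite set of unit vectors orthogonal to one of these translations. An element $R\in\cS_n$ touching at $\theta$ maximizes $\langle R(0),\theta\rangle$ among the elements with its linear part. Off $\Theta$, this maximizer is unique and is a locally constant function of $\theta$.

An element of $\cE_{kn}$ is a product $R_1\cdots R_k$ with $R_j\in\cS_n$, where $R_j$ touches at $\theta_j$ and $\theta_{j+1}=O_{R_j}^{-1}\theta_j$. Call such a product \emph{free} if none of $\theta_1,\dots,\theta_k$ lies in $\Theta$. Once the linear parts of the $R_j$ are given, at most $k|\Theta|$ values of $\theta_1$ are forbidden. On each of the remaining arcs of the circle, the whole product is determined. So the sum of the ratios of all free products is at most $\sum_k(k|\Theta|+1)q^k<\infty$.

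For a product which is not free, let $j$ be the first index with $\theta_j\in\Theta$, and let $j'\le k$ be the last index with $\theta_{j'}=\theta_j$. Then $R_1\cdots R_{j-1}$ is free. The map $R_j\cdots R_{j'-1}$ touches at $\theta_j$ and preserves this direction, so it preserves $L_{\theta_j}$. Split off these two factors and $R_{j'}$, and repeat with $R_{j'+1}\cdots R_k$. The direction $\theta_j$ does not occur again, so the process stops after at most $|\Theta|$ rounds.

Thus every element of $\bigcup_k\cE_{kn}$ is a product of at most $3|\Theta|+1$ factors. Each factor is a free product, an element of $\cS_n$, or an element of $\cS$ preserving a line $L_\theta$ with $\theta\in\Theta$. Since (ii) fails, the ratios of all possible factors have a finite sum. Hence so do the ratios of all elements of $\bigcup_k\cE_{kn}$. Each map belongs to only finitely many $\cE_{kn}$, so $\sum_{S\in\cE_{kn}}r_S\to0$. This gives \eqref{E}, and Theorem~\ref{th:criterion} gives (i).

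The last claim holds because the square of a similarity preserving a line has the form $rz+b$ with $r>0$.
\end{proof}

\begin{lemma}\label{lem:homog}
In the setting of Corollary~\ref{cor:classical}(b), if $\arg\lambda=\pi p/q$ in lowest terms and $N|\lambda|^q\ge1$, then $K$ is a convex polygon or a segment. Otherwise \eqref{E'} holds.
\end{lemma}

\begin{proof}
In the first case $\lambda^q$ is real, and the sums $\sum_kb_k\lambda^{qk}$ fill an interval $J$. So $K=J+\lambda J+\dots+\lambda^{q-1}J$.

In general, the word $b_0\dots b_{n-1}$ touches at $\theta$ only if each $b_j$ maximizes $b\langle\lambda^j,\theta\rangle$. As $\theta$ varies, the numbers $\langle\lambda^j,\theta\rangle$, $j<n$, have at most $4n$ sign patterns. At most $\lceil n/q\rceil$ of them vanish simultaneously, and at most one if $\arg\lambda\notin\pi\mathbb Q$. So the sum in \eqref{E'} is at most $4nN^{\lceil n/q\rceil}|\lambda|^n$, respectively $4nN|\lambda|^n$. Outside the first case this tends to $0$.
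\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classical}]
Item (b) follows from Lemma~\ref{lem:homog} and Theorem~\ref{th:criterion}.

For (a), we may assume that $K$ is not a segment and that \eqref{E} fails. For $s<1$, consider the words whose ratio is at most $s$ while that of every proper prefix exceeds $s$. The ratios of the exposed ones among them have sum at least $1$. Otherwise, splitting exposed words into such blocks, we would find that the ratios of all exposed words have a finite sum, which gives \eqref{E}.

So at least $1/s$ of the corresponding pieces $K_u$ meet $Z=K\cap\partial\Conv K$. By the open set condition, a disk of radius $s$ meets a bounded number of pieces of this size \cite{Hu}. Hence the $s$-neighbourhood of $Z$ in the curve $\partial\Conv K$ has length bounded below, and the closed set $Z$ has positive length.

Magnify by $1/s$ at a density point of $Z$ where the curve has a tangent, and pass to a limit. We obtain a segment covered by finitely many similar copies of $K$, all lying on one side of its line. By Baire's theorem, one of the copies contains a subsegment.
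\end{proof}

\section{Typical holomorphic systems}\label{sec:typical}

For non-linear maps, exponentially many different pieces can touch the same supporting curve, so the count of \S\ref{sec:similar} has no analogue. We show instead that an abundance of exposed words forces one of two extremely accurate coincidences, and that typically neither occurs. Here $D$ is the unit disk, and the $S_i$ are holomorphic with $\|S_i'\|<1/2$.

\subsection{Two Diophantine conditions}
Let $\lambda_u$ be the derivative of $S_u$ at its fixed point. Consider the following conditions.
\begin{itemize}
\item[(D1)] For all sufficiently long words, $|\sin\arg\lambda_u|\ge e^{-|u|^2}$.
\item[(D2)] There is $c\in(0,1)$ such that $\diam\{S_u(a),S_v(a),S_w(a)\}\ge c^n$ whenever $a\in\overline D$ and $u,v,w$ are words of length $n$ with three different first letters.
\end{itemize}

\begin{lemma}\label{lem:dioph}
In the family \eqref{eq:family}, conditions {\rm(D1)} and {\rm(D2)} hold for almost every $(\zeta,b)\in\mathcal P$.
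\end{lemma}

\begin{proof}
For (D1), fix $b$. Since $g_i(0)=0$, the admissible values of $\zeta$, if there are any, form together with $0$ a convex domain $\Omega$. For $|u|=n$ the chain rule gives
\[
\log\lambda_u=n\bigl(\log\zeta+\psi_u(\zeta)\bigr),
\]
where the functions $\psi_u$ are holomorphic and uniformly bounded on $\Omega$. No limit of the functions $\log\zeta+\psi_u$ is locally constant, because its derivative has a pole at $0$.

Fix a closed disk in $\Omega\setminus\{0\}$. Near it, the harmonic functions $\arg\zeta+\Im\psi_u-\xi$, with $\xi$ in a bounded set of reals, form a precompact family without zero limit. Their orders of vanishing are therefore uniformly bounded. By the usual sublevel estimate, each of them is smaller than $\eps$ in modulus on a part of the disk of area at most $C\eps^\kappa$, with uniform $C,\kappa>0$. Apply this to $O(n)$ values $\xi\in\pi\mathbb Z/n$. We find that some word of length $n$ violates (D1) only on a set of area at most $CnN^ne^{-\kappa n^2}$. The Borel--Cantelli lemma and Fubini's theorem give (D1).

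For (D2) we use the transversality argument of Falconer and Solomyak, see \cite{So}. Fix $\zeta$, and put $r=\max_i\|S_i'\|<1/2$. Let $u,v,w$ begin with different letters $i,j,k$. Fix $a$ and the other coordinates of $b$. On the convex set of admissible values, the map
\[
(b_i,b_j,b_k)\longmapsto\bigl(S_u(a),S_v(a),S_w(a)\bigr)
\]
differs from the identity by a map with Lipschitz constant $r/(1-r)<1$ in the maximum norm. So it is uniformly bi-Lipschitz. Hence the three points are within $\eps$ of one another on a set of $b$ of measure at most $C\eps^4$.

Letting $a$ run over an $\eps$-net, we see that this happens for some $a\in\overline D$ on a set of measure at most $C\eps^2$. In particular, for almost every $b$ the three points never coincide. Taking $\eps=N^{-2n}$ and summing over the at most $N^{3n}$ triples of length $n$, we obtain (D2) from the Borel--Cantelli lemma.
\end{proof}

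\begin{proposition}\label{prop:entropy}
Under {\rm(D1)} and {\rm(D2)}, there are at most $2^{n+o(n)}$ exposed words of length $n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
Since $N\ge3$, condition (D2) implies that $K$ is not a point. Since $\max_i\|S_i'\|<1/2$, Proposition~\ref{prop:entropy} implies \eqref{E'}. So the parameters for which $K$ is not a point and \eqref{E'} holds have full measure by Lemma~\ref{lem:dioph}. They form an open set by Lemma~\ref{lem:open}. Theorem~\ref{th:criterion} applies to each of them with connected attractor.
\end{proof}

The rest of this section proves Proposition~\ref{prop:entropy}. We assume that it is false. Entropy $H$ and mutual information $I$ are measured in bits.

\subsection{Supporting curves}
Let $\cF$ be the set of univalent functions $F$ on $D$ with
\[
|F'(0)|=1,\qquad\Im F(0)=0,\qquad\max_K\Re F=0 .
\]
It is compact in the topology of locally uniform convergence. We think of $\{\Re F=0\}$ as a curve supporting $K$, and call the points of $K$ on it the \emph{contact points} of $F$.

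For a word $u$, let $F_u$ be the element of $\cF$ obtained from $F\circ S_u$ by multiplying by a positive constant and adding a constant. Then $(F_u)_v=F_{uv}$. The maps $F\mapsto F_u$ are equicontinuous. Indeed, an element of $\cF$ depends continuously on its derivative, and if $\varphi=\widehat F'/F'$, then
\[
\widehat F_u'/F_u'=(\varphi\circ S_u)/|\varphi(S_u(0))| .
\]

For an infinite word $\omega$, let $\omega|n$ be its prefix of length $n$, let $\sigma\omega$ be its shift, and put $\pi\omega=\lim S_{\omega|n}(0)$. The compact set
\[
X=\{(F,\omega):\ F\in\cF,\ \Re F(\pi\omega)=0\}
\]
is mapped into itself by the continuous map $(F,\omega)\mapsto(F_{\omega|1},\sigma\omega)$. Moreover, $\Re F_{\omega|n}$ is a positive multiple of $\Re(F\circ S_{\omega|n})$ whenever $(F,\omega)\in X$.

Every exposed word $u$ is a prefix of some $\omega$ with $(F,\omega)\in X$. To see this, take words $w$ showing that $u$ is $\eps$-exposed. Compose $S_w$ with a similarity so that the result lies in $\cF$ and the supporting line nearest to $K_{wu}$ becomes the imaginary axis. Then let $\eps\to0$ and pass to a limit.

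The projection of $X$ to the space of infinite words thus has topological entropy greater than $1$. By the variational principle it carries an invariant measure of entropy greater than $1$, and this measure lifts to an invariant probability measure $\bP$ on $X$. From now on $(F,\omega)$ is random with law $\bP$, and $x=\pi\omega$. We have
\[
h:=\lim_{n\to\infty}\tfrac1nH(\omega|n)>1 .
\]
Write $[x]_m$ for the dyadic square of side $2^{-m}$ containing $x$.

\subsection{The contact point is spread out}
The first lemma compares entropies at widely different scales, in the spirit of \cite{Ho}.

\begin{lemma}\label{lem:spread}
There is $s\in(0,1)$ such that $H([x]_m)\ge sm$ for infinitely many $m$.
\end{lemma}

\begin{proof}
Suppose that $H([x]_m)=o(m)$. Fix a large integer $L$, and put $m=Ln$ and $x_n=\pi\sigma^n\omega$. Then $x=S_{\omega|n}(x_n)$, and $x_n$ has the same law as $x$. For large $n$,
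\[
H\bigl(\omega|n\bigm|[x]_m,[x_n]_m\bigr)\ge hn-o(n)>n .
\]
So there are a point $a\in K$ and more than $2^n$ words $u$ of length $n$ for which the points $S_u(a)$ are within $C2^{-m}$ of one another.

The tree of prefixes of these words has more than $2^n$ leaves, so one of its vertices has three children. Cancel the corresponding common prefix, using \eqref{eq:bd}. We obtain three words of the same length, at most $n$, with different first letters, whose images of $a$ are within $C^n2^{-Ln}$ of one another. Here $C$ does not depend on $L$. For large $L$ this contradicts (D2).
\end{proof}

\begin{lemma}\label{lem:info}
We have $I(F;[x]_m)=o(m)$.
\end{lemma}

\begin{proof}
The word $\omega|m$ determines $[x]_m$ up to a bounded number of possibilities. So it suffices to prove that $H(\omega|k\mid F)\ge kh$ for every $k$.

Fix $k$ and $\eps>0$. Choose a finite partition $\mathcal A$ of $\cF$, whose atoms have boundaries of probability zero, such that
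\[
H(\omega|k\mid\mathcal A(F))\le H(\omega|k\mid F)+\eps .
\]
Let $\widehat F$ be a function of $F$ which takes finitely many values and is uniformly very close to $F$. By equicontinuity, $\widehat F_{\omega|j}$ is close to $F_{\omega|j}$ for all $j$, and the latter has the same law as $F$. So the two lie in the same atom with probability close to $1$, uniformly in $j$. By Fano's inequality we may assume that
\[
H\bigl(\mathcal A(F_{\omega|j})\bigm|\widehat F,\ \omega|j\bigr)\le\eps\quad\text{for all }j.
\]
The chain rule over $L$ blocks of length $k$ now gives
\[
H(\omega|kL)\le H(\widehat F)+L\bigl(H(\omega|k\mid F)+2\eps\bigr).
\]
Divide by $L$, and let $L\to\infty$ and then $\eps\to0$.
\end{proof}

\subsection{Two curves with many common squares}
By Koebe's theorem there are a closed disk $D'\subset D$ and $\varrho>0$ such that $B(F(y),\varrho)\subset F(D')$ for all $F\in\cF$ and $y\in K$. Divide $\cF\times K$ into finitely many Borel \emph{classes}, so small that any two members $(F,y)$ and $(\widetilde F,\widetilde y)$ of a class satisfy
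\[
|\widetilde F'/F'-1|<1/2\ \text{ on }D',\qquad|F(y)-F(\widetilde y)|<\varrho/10 .
\]
Fix $n_0$ such that, for $|u|\ge n_0$, the inequality in (D1) holds and $|(F\circ S_u\circ F^{-1})'|\le1/10$ on $F(D')$ for all $F\in\cF$.

\begin{lemma}\label{lem:pair}
For infinitely many $m$ there are a class $\mathcal C$, a point $(F,\omega)\in X$, and a prefix $u$ of $\omega$ with $n_0\le|u|\le C2^{sm/20}$, having the following properties.
\begin{itemize}
\item[\rm(i)] Both $(F,\pi\omega)$ and $(F_u,\pi\sigma^{|u|}\omega)$ belong to $\mathcal C$.
\item[\rm(ii)] At least $c\,2^{2sm/5}$ dyadic squares of side $2^{-m}$ contain both a contact point $y$ of $F$ and a contact point $\widetilde y$ of $F_u$ with $(F,y),(F_u,\widetilde y)\in\mathcal C$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a large $m$ from Lemma~\ref{lem:spread}. Let $p$ be the law of $[x]_m$, and $p_F$ its conditional law given $F$. There are at most $C4^m$ squares and $H(p)\ge sm$. Hence the event $p([x]_m)\le2^{-sm/2}$ has probability at least $s/5$. The expectation of $\log_2^+(p_F/p)([x]_m)$ is at most $I(F;[x]_m)+1$, which is $o(m)$ by Lemma~\ref{lem:info}. So there is a class $\mathcal C$ for which the event
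\[
\cG=\bigl\{(F,x)\in\mathcal C,\quad p([x]_m)\le2^{-sm/2},\quad p_F([x]_m)\le2^{sm/20}p([x]_m)\bigr\}
\]
has probability at least $c_1$, where $c_1>0$ does not depend on $m$.

Let $A_F$ be the set of squares $Q$ with $\bP(\cG,\,[x]_m=Q\mid F)>0$. Each of them has $p(Q)\le2^{-sm/2}$ and contains a contact point $y$ of $F$ with $(F,y)\in\mathcal C$. Call a point of $\cG$ \emph{good} if $\bP(\cG\mid F)\ge c_1/2$. Good points have probability at least $c_1/2$, and for them
\[
p(A_F)\ge2^{-sm/20}p_F(A_F)\ge\tfrac{c_1}2\,2^{-sm/20}=:\beta .
\]

Since $\bP$ is invariant, some orbit segment of length at most $C/\beta$ contains $M\ge2/\beta$ good points at times at least $n_0$ apart. Let $A_1,\dots,A_M$ be the corresponding sets of squares, and put $\Sigma=\sum_ip(A_i)\ge M\beta\ge2$. By the Cauchy--Schwarz inequality,
\[
\sum_{i\ne j}p(A_i\cap A_j)\ge\Sigma^2-\Sigma\ge M^2\beta^2/2 .
\]
So two of the sets have an intersection of $p$-measure at least $\beta^2/2$. It consists of at least $\frac12\beta^22^{sm/2}=c\,2^{2sm/5}$ squares. Take for $(F,\omega)$ the earlier of the two points, and for $u$ the word leading to the later one.
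\end{proof}

\subsection{End of the proof of Proposition~\ref{prop:entropy}}
Take the data of Lemma~\ref{lem:pair} for a large $m$. We show that the two supporting curves almost coincide, and hence that $\lambda_u$ is almost real.

Put $\Delta=B(F(\pi\omega),\varrho)$; its centre lies on the imaginary axis. On $\Delta$ consider the holomorphic functions
\[
G=F_u\circ F^{-1},\qquad\phi(w)=G(w)+\overline{G(-\overline w)} .
\]
They are bounded by a constant independent of $m$, and $|G'-1|<1/2$. On the imaginary axis, $\phi=2\Re G$ and $\phi'=2i\Im G'$.

Let $y$ and $\widetilde y$ be as in item (ii) of the lemma. Since $y\in K$, we have $\phi(F(y))=2\Re F_u(y)\le0$. Since $\widetilde y\in K$, the point $F(\widetilde y)$ lies in the closed left half-plane. The function $\Re G$ vanishes at this point and increases along horizontal lines, so $\phi(i\Im F(\widetilde y))\ge0$. Hence $\phi$ has a zero in $\frac1{10}\Delta$ within $C2^{-m}$ of $F(y)$.

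Each zero is produced by a bounded number of squares. Therefore $\phi$ has $k\ge c\,2^{2sm/5}$ distinct zeros in $\frac1{10}\Delta$. The corresponding Blaschke factors of $\Delta$ are smaller than $e^{-1/2}$ in modulus on $\frac12\Delta$. By the maximum principle and Cauchy's estimate,
\begin{equation}\label{eq:small}
|\phi|+|\phi'|\le Ce^{-k/2}\quad\text{on }\tfrac14\Delta .
\end{equation}

The map $g=F\circ S_u\circ F^{-1}$ has the form $\alpha G+i\xi$ with $\alpha>0$ and $\xi\in\bR$, and $|g'|\le1/10$ on $\Delta$. By item (i), it sends a point of $\frac1{10}\Delta$ to the centre of $\Delta$. So it has a fixed point $w_0\in\frac15\Delta$, and $\lambda_u=\alpha G'(w_0)$. Putting $w_1=i\Im w_0$, we get
\[
|\Re w_0|=|\Re g(w_0)|\le\tfrac\alpha2|\phi(w_1)|+\tfrac1{10}|\Re w_0| .
\]
By \eqref{eq:small}, both $|w_0-w_1|$ and $|\Im G'(w_1)|$ are at most $Ce^{-k/2}$. As $|G'|>1/2$, it follows that
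\[
|\sin\arg\lambda_u|\le Ce^{-k/2}.
\]
But $|u|^2\le C2^{sm/10}$, while $k\ge c\,2^{2sm/5}$. For large $m$ this contradicts (D1). \qed

\section{Minimal Hutchinson invariant sets for operators of order 2}\label{sec:operators}

We prove Theorem~\ref{th:operators} by showing that degrees $1$ and $2$ already generate $\MH^T$, and that all higher degrees produce roots in its interior.

\subsection{The roots in each degree}
Direct computation gives $T_\lambda[1]=\lambda^2$ and
\[
T_\lambda[z-u]=\lambda(z-\lambda u),\qquad T_\lambda[(z-u)^2]=(z-\lambda u)^2-1 .
\]
So degrees $1$ and $2$ yield the maps $\lambda u+b$ with $b\in\{0,\pm1\}$. For $n\ge3$,
\begin{equation}\label{eq:higher}
T_\lambda[(z-u)^n]=(z-u)^{n-2}\Bigl(\lambda^2(m_+z-u)(m_-z-u)-\tbinom n2\Bigr),
\end{equation}
where
\[
m_\pm=1+\Bigl(1-\frac1\lambda\Bigr)\frac{-n\pm i\sqrt{n(n-2)}}2 .
\]
For $\lambda=i$ we find $|m_\pm|^2=(n-1)^2\mp\sqrt{n(n-2)}$, so $\inf_{n\ge3}|m_\pm|/n>1/2$. Hence $|m_\pm|\ge n/2$ for all $n\ge3$ and all $\lambda$ near $i$. At a root $z\ne u$ of \eqref{eq:higher}, one of the numbers $m_\pm z-u$ has modulus at most $n$. Therefore
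\begin{equation}\label{eq:inside}
|z|\le\tfrac23|u|+2 .
\end{equation}

\subsection{A rectangle which is covered by its images}
Put $\lambda_0=ir$ and $A=1/(1-r^2)$. The attractor of the maps $\lambda_0u+b$ lies in the rectangle $|\Re u|\le A$, $|\Im u|\le rA$, and hence in the disk $|u|<\sqrt2A$. Consider the smaller rectangle
\[
\Pi=\{|\Re u|\le A_1,\ |\Im u|\le A_2\},\qquad A_1=0.99A,\quad A_2=rA_1-0.005 .
\]
Since $2\sqrt2/3<0.95$, we may take $r$ so close to $1$ that \eqref{eq:inside} holds for $\lambda_0$ and
\begin{equation}\label{eq:room}
\tfrac23\sqrt2A+3<A_2 .
\end{equation}
The rectangle $\lambda_0\Pi$ has half-width $rA_2$ and half-height $rA_1$. We have $rA_1>A_2$, $rA_2+1>A_1$ and $rA_2>1$. So the three open rectangles $\lambda_0\Pi^\circ+b$ cover $\Pi$, and each of them contains $0$.

\subsection{Proof of Theorem~\ref{th:operators}}
Let $T$ be exactly solvable of order $2$ and close to $T_{\lambda_0}$, and let $D$ be the disk $|u|<2/(1-r)$. The constant $T[1]$ is non-zero. The root of $T[z-u]$ is an affine contraction $S_0(u)$. The two roots of $T[(z-u)^2]$ are holomorphic functions $S_{\pm1}(u)$ near $\overline D$. The maps $S_b$ depend continuously on $T$ and are close to $\lambda_0u+b$. They form a conformal system, whose attractor $K$ lies in the disk $|u|<\sqrt2A$.

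The sets $S_b(\Pi)$ still cover $\Pi$ and contain $0$. The first fact gives $\Pi\subset K$. The second then shows that all three pieces $S_b(K)$ contain $0$, so $K$ is connected by Hata's criterion \cite{Ha}.

For $n\ge3$, the coefficients of the quadratic polynomial $n^{-2}(z-u)^{2-n}T[(z-u)^n]$ depend continuously on $T$, uniformly in $n$ and in $u\in\overline D$. Its leading coefficient is bounded away from zero. By \eqref{eq:inside} and \eqref{eq:room}, its roots lie in $\Pi$ for all $n\ge3$ and $u\in K$, provided that $T$ is close enough to $T_{\lambda_0}$. Thus $K$ is Hutchinson invariant.

Conversely, every Hutchinson invariant set is closed and is mapped into itself by $S_0$. So it contains the fixed point of $S_0$, which lies in $K$, and therefore all of $K$. We conclude that $\MH^T=K$ is a continuum containing $\Pi$.

For $T=T_\lambda$ with $\lambda$ near $\lambda_0$, the system is $\lambda u+b$. Item (i) follows from Lemma~\ref{lem:homog}. For the remaining $\lambda$, that lemma gives \eqref{E'}, which by Lemma~\ref{lem:open} persists for all $T$ near $T_\lambda$. Theorem~\ref{th:criterion} now gives item (ii). \qed

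\section{Outlook}\label{sec:outlook}

We end with the questions which our arguments leave open.

\smallskip\noindent
{\bf I.} Does $\MH^T$ have a fractal boundary for a typical operator $T=Q\frac d{dz}+P$ of order $1$, as the experiments of \cite{AHNST} suggest? There the set is generated by the inverse branches of the infinitely many maps $z+nQ(z)/P(z)$. These branches need not be single-valued near $\MH^T$, so Theorem~\ref{th:criterion} does not apply as it stands. Moreover, they cannot be moved independently, so the proof of (D2) does not carry over.

\smallskip\noindent
{\bf II.} Can the bound $1/2$ be removed from Theorem~\ref{th:typical}? Does \eqref{E} hold for every holomorphic system with no real multiplier $\lambda_u$, as it does for similarities?

\smallskip\noindent
{\bf III.} Is Corollary~\ref{cor:classical}(a) true without the open set condition?

\smallskip\noindent
{\bf IV.} Our proof gives a very small $\gamma$. What is the exact dimension of the outer boundary of an overlapping attractor, and does it depend continuously on the system?

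\end{document}
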